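\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remarks}[theorem]{Remarks}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Om}{\Omega}
\newcommand{\T}{\mathcal{T}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Hp}{\mathcal{H}_p(\Omega,V)}
\newcommand{\cp}{\mathrm{Cap}_u}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\dx}{\,\mathrm{d}x}
\newcommand{\dt}{\,\mathrm{d}t}

\begin{document}

\title[A short proof of the Maz'ya-type characterization]{Hardy-weights for quasilinear equations: a short proof of the Maz'ya-type characterization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $1<p<\infty$, and consider a nonnegative functional
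$$Q_{p,A,V}(\phi)=\int_\Om\big[|\nabla\phi|_A^p+V|\phi|^p\big]\dx$$
in a domain $\Om\subset\R^N$, where the potential $V$ may change sign. Das and Pinchover characterized the Hardy-weights of $Q_{p,A,V}$ by means of a generalized capacity. We give a short self-contained proof of their theorem. The capacity of the level set $\{\psi\ge t\}$ is tested with the cut-off $\min\{1,(\psi/t)^2\}$, and the result is integrated in $t$. The proof uses no simplified energy and no dyadic decomposition, and it treats all $p$ at once.

\medskip
\noindent 2020 {\em Mathematics Subject Classification.} Primary 49J40; Secondary 31C45, 35B09, 35J62.
\end{abstract}

\maketitle

\section{Introduction}

Fix $p\in(1,\infty)$, a domain $\Om\subset\R^N$, and a symmetric matrix $A\in L^\infty_\loc(\Om;\R^{N\times N})$ which is locally uniformly positive definite. Write $|\xi|_A^2:=A(x)\xi\cdot\xi$. Given a real potential $V\in L^1_\loc(\Om)$, we study the functional
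$$Q(\phi)=Q_{p,A,V}(\phi):=\int_\Om\big[|\nabla\phi|_A^p+V|\phi|^p\big]\dx,\qquad \phi\in\T:=W^{1,p}(\Om)\cap C_c(\Om),$$
and its Euler--Lagrange equation
\begin{equation}\label{PDE}
-\mathrm{div}\big(|\nabla u|_A^{p-2}A\nabla u\big)+V|u|^{p-2}u=0\qquad\text{in }\Om.
\end{equation}
{\bf In what follows, $u\in W^{1,p}_\loc(\Om)\cap C(\Om)$ is a fixed positive weak solution of \eqref{PDE}.}

In \cite{DP}, the potential belongs to a local Morrey space and $Q\ge0$ on $\T$. These hypotheses guarantee that such a solution exists \cite[Theorem~4.3]{PP}. Once $u$ is given, we need only the local integrability of $V$.

A function $g\in L^1_\loc(\Om)$ is a {\em Hardy-weight} of $Q$ if there is a finite $C\ge0$ such that
\begin{equation}\label{WH}
\int_\Om|g||\phi|^p\dx\le C\,Q(\phi)\qquad\forall\phi\in\T.
\end{equation}
Let $\Hp$ be the space of these functions, and let $\B_g$ be the least such $C$, with $\B_g=\infty$ if there is none. For the $p$-Laplacian, Maz'ya described the Hardy-weights in terms of the $p$-capacity (see \cite[Theorem~8.5]{M03} and \cite[Chapter~2]{M11}). Das and Pinchover \cite{DP} extended his criterion to $Q$ using the following notion.

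\begin{definition}[$Q$-capacity \cite{DP}]
For a compact set $F\subset\Om$, put
$$\cp(F):=\inf\{Q(\phi)\mid\phi\in\T,\ \phi\ge u\text{ on }F\}.$$
\end{definition}

The associated norm, denoted by $\|g\|_{\Hp}$ in \cite{DP}, is
\begin{equation}\label{norm}
\|g\|_u:=\sup\left\{\frac{\int_F|g|u^p\dx}{\cp(F)}\ \biggm|\ F\subset\Om\text{ compact},\ \cp(F)\ne0\right\}.
\end{equation}
If all capacities vanish, then \eqref{norm} is read as $0$ for $g=0$ and as $\infty$ otherwise (see Subsection~\ref{sub-cap}). Our aim is to give a short proof of the following result.

\begin{theorem}[{\cite[Theorem~1.2]{DP}}]\label{main}
Let $p\in(1,\infty)$ and $g\in L^1_\loc(\Om)$. Then $g$ is a Hardy-weight of $Q$ if and only if $\|g\|_u<\infty$, and
\begin{equation}\label{equiv}
\|g\|_u\le\B_g\le C_p\|g\|_u,
\end{equation}
where $C_p$ depends only on $p$, and $C_2=4$. Moreover, $g\mapsto\B_g$ and $g\mapsto\|g\|_u$ are equivalent norms on $\Hp$. In particular, different positive solutions $u$ give equivalent norms.
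\end{theorem}

The proof in \cite{DP} has three parts. It replaces $Q$ by the {\em simplified energy} of \cite{PTT,PR}, which rests on Picone's identity and a two-sided vector inequality. It then cuts $\psi=|\phi|/u$ into dyadic layers. Finally, it estimates the layers with one cut-off for $p\ge2$, and with the power $2/p$ of that cut-off for $p<2$. Das, Keller and Pinchover \cite{DKP} follow the same scheme on graphs, also with a constant depending only on $p$. Hou's extension to certain Finsler norms \cite{Hou} is likewise based on simplified energies.

The difficulty is that the Picone Lagrangian depends on the pair $(\psi\nabla u,u\nabla\psi)$. Cutting out a layer subtracts a constant from $\psi$, and this distorts the ratio of the two entries by an unbounded factor. We avoid the subtraction by using
$$\psi_t:=\min\{1,(\psi/t)^2\},\qquad t>0.$$
Squaring changes the ratio by exactly the factor $2$. The sets on which the functions $\psi_t$ vary now overlap, but after integration in $t$ every point is counted with weight exactly one. So the only pointwise estimate needed is a doubling inequality.

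The other ingredients are known. The reduction to a capacitary inequality for level sets is due to Maz'ya, and truncations with a continuous level parameter underlie his conductor inequalities \cite{M05,CM}. Lemma~\ref{picone} is the Picone identity of \cite{AH,PR}, and Lemma~\ref{doubling} is a weak consequence of the vector inequality in \cite{PTT}. We prove both in a few lines, so that nothing beyond standard facts on Sobolev spaces is quoted. Our contribution is the choice of $\psi_t$ and the resulting computation in Section~\ref{sec-char}, which we have not found in the literature.

\section{Preliminaries}

\subsection{Notation}
We use the product and chain rules for Sobolev functions, and the fact that the gradients of two such functions agree a.e.\ on the set where the functions agree. In particular, multiplication by $u$ is a bijection of $\T$, and $Q(|\phi|)=Q(\phi)$.

For $\xi,\eta\in\R^N$, set
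$$R(\xi,\eta):=|\xi+\eta|^p-|\xi|^p-p|\xi|^{p-2}\xi\cdot\eta,\qquad R_A(\xi,\eta):=R(A^{1/2}\xi,A^{1/2}\eta),$$
where $|\xi|^{p-2}\xi:=0$ for $\xi=0$. The function $R$ is continuous and $R(\xi,0)=0$. Since $|\cdot|^p$ is strictly convex, $R(\xi,\eta)>0$ for $\eta\ne0$. Also,
\begin{equation}\label{hom}
R_A(\lambda\xi,\lambda\eta)=\lambda^pR_A(\xi,\eta)\qquad\forall\lambda\ge0.
\end{equation}

\subsection{The Picone Lagrangian}

\begin{lemma}\label{picone}
For every nonnegative $\psi\in\T$,
$$Q(u\psi)=\int_\Om R_A(\psi\nabla u,u\nabla\psi)\dx.$$
\end{lemma}

\begin{proof}
The product rule gives
$$R_A(\psi\nabla u,u\nabla\psi)=|\nabla(u\psi)|_A^p-|\nabla u|_A^{p-2}A\nabla u\cdot\nabla(u\psi^p).$$
The function $u\psi^p\in\T$ is an admissible test function in \eqref{PDE}, because its mollifications converge both uniformly and in $W^{1,p}$. Hence the last term, with its minus sign, has integral $\int_\Om Vu^p\psi^p\dx$.
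\end{proof}

\begin{lemma}\label{doubling}
There is a constant $C_p$, depending only on $p$, such that
$$R_A(\xi,2\eta)\le C_p\,R_A(\xi,\eta)\qquad\forall\xi,\eta\in\R^N.$$
For $p=2$ one may take $C_2=4$.
\end{lemma}

\begin{proof}
It is enough to treat $R$, with $\eta\neq0$. If $\xi=0$, the quotient $R(\xi,2\eta)/R(\xi,\eta)$ equals $2^p$. Otherwise, by scaling and orthogonal invariance, we may assume that $\xi=(1,0)$ and $\eta\in\R^2\setminus\{0\}$. The quotient is continuous in $\eta$, and it tends to $2^p$ as $|\eta|\to\infty$. It tends to $4$ as $\eta\to0$, since by Taylor's formula
$$R(\xi,\eta)=\tfrac p2\big[(p-1)\eta_1^2+\eta_2^2\big]+O(|\eta|^3).$$
Therefore it is bounded. For $p=2$ we have $R(\xi,\eta)=|\eta|^2$.
\end{proof}

\subsection{Generalized capacity}\label{sub-cap}
As in \cite[Section~3]{DP}, we use $\|g\|_u$ as the least finite $M\ge0$ such that
\begin{equation}\label{iso}
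\int_F|g|u^p\dx\le M\,\cp(F)\qquad\text{for all compact }F\subset\Om,
\end{equation}
with $\|g\|_u=\infty$ if there is no such $M$. If all capacities vanish, this is the convention stated after \eqref{norm}. Otherwise it agrees with \eqref{norm}, because sets of zero capacity are then Lebesgue null and impose no condition in \eqref{iso}. This point is left implicit in the proof in \cite{DP}. We verify it in Appendix~\ref{app}, which serves no other purpose.

\section{Characterization of Hardy-weights}\label{sec-char}

\begin{proof}[Proof of Theorem~\ref{main}]
{\bf Necessity:} Suppose that $\B_g<\infty$. If $F$ is compact and $\phi\in\T$ satisfies $\phi\ge u$ on $F$, then
$$\int_F|g|u^p\dx\le\int_\Om|g||\phi|^p\dx\le\B_g\,Q(\phi).$$
Minimizing over $\phi$ gives \eqref{iso} with $M=\B_g$. Thus $\|g\|_u\le\B_g$.

\medskip
{\bf Sufficiency:} Let $\phi\in\T$. For $t>0$, put
$$\psi:=|\phi|/u,\qquad F_t:=\{\psi\ge t\},\qquad\psi_t:=\min\{1,(\psi/t)^2\}.$$
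The set $F_t$ is compact, $u\psi_t\in\T$, and $u\psi_t=u$ on $F_t$. We have $\nabla\psi_t=0$ a.e.\ on $F_t$, while a.e.\ on $\{\psi<t\}$
$$(\psi_t\nabla u,\ u\nabla\psi_t)=\frac{\psi}{t^2}\,(\psi\nabla u,\ 2u\nabla\psi).$$
Hence, by Lemma~\ref{picone} and \eqref{hom},
$$\cp(F_t)\le Q(u\psi_t)=\int_{\{0<\psi<t\}}\frac{\psi^p}{t^{2p}}\,R_A(\psi\nabla u,2u\nabla\psi)\dx.$$
The left side is monotone in $t$, and so measurable. We multiply by $pt^{p-1}$ and integrate over $t>0$. Since
$$\int_s^\infty\frac{s^p}{t^{2p}}\,pt^{p-1}\dt=1\qquad\forall s>0,$$
Tonelli's theorem, followed by Lemmas~\ref{doubling} and~\ref{picone}, yields
\begin{equation}\label{strong}
\int_0^\infty\cp(F_t)\,pt^{p-1}\dt\le\int_{\{\psi>0\}}R_A(\psi\nabla u,2u\nabla\psi)\dx\le C_p\,Q(u\psi)=C_p\,Q(\phi).
\end{equation}
If $\|g\|_u<\infty$, then the layer cake formula, \eqref{iso} and \eqref{strong} give
$$\int_\Om|g||\phi|^p\dx=\int_0^\infty\left(\int_{F_t}|g|u^p\dx\right)pt^{p-1}\dt\le C_p\|g\|_u\,Q(\phi).$$
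Thus $\B_g\le C_p\|g\|_u$, and \eqref{equiv} is proved.

\medskip
It is immediate from \eqref{WH} and \eqref{iso} that $\B_g$ and $\|g\|_u$ are absolutely homogeneous and subadditive in $g$, and vanish only when $g=0$ a.e. So they are norms on $\Hp$, and they are equivalent by \eqref{equiv}. Since $\B_g$ does not involve $u$, any other positive solution $v$ satisfies $C_p^{-1}\|g\|_u\le\|g\|_v\le C_p\|g\|_u$.
\end{proof}

\begin{remarks}
$(i)$ The square may be replaced by any power $a>1$. For $\psi_t=\min\{1,(\psi/t)^a\}$, the same computation gives
$$\int_0^\infty\cp(F_t)\,pt^{p-1}\dt\le\frac1{a-1}\int_\Om R_A(\psi\nabla u,au\nabla\psi)\dx.$$
If $V=0$ and $u=1$, the right side equals $\frac{a^p}{a-1}Q(\phi)$. The choice $a=p/(p-1)$ then recovers Maz'ya's sharp constant $p^p/(p-1)^{p-1}$ \cite[Chapter~2]{M11}.

$(ii)$ The value $C_2=4$ in Theorem~\ref{main} cannot be lowered. Take $p=2$, $\Om=(0,\infty)$, $A=1$, $V=0$, $u=1$ and $g(x)=x^{-2}$. For a nonempty compact set $F$, the Cauchy--Schwarz inequality gives $\cp(F)\ge1/\min F\ge\int_Fg\dx$. Hence $\|g\|_u\le1$, whereas $\B_g=4$ is the classical Hardy constant.
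\end{remarks}

\appendix
\section{An auxiliary lemma}\label{app}

The following fact is familiar from criticality theory (cf.\ \cite{PR,PP}). We include a direct proof.

\begin{lemma}
If $\cp(F)=0$ for some compact set $F\subset\Om$ of positive Lebesgue measure, then $\cp(K)=0$ for every compact set $K\subset\Om$.
\end{lemma}

\begin{proof}
Choose nonnegative $\psi_n\in\T$ with $\psi_n\ge1$ on $F$ and $Q(u\psi_n)\to0$. By Lemma~\ref{picone}, replacing $\psi_n$ by $\min\{\psi_n,1\}$ does not increase $Q(u\psi_n)$. So we may assume that $0\le\psi_n\le1$, with $\psi_n=1$ on $F$.

For $\varepsilon>0$, let $m_\varepsilon>0$ be the minimum of $R$ on $\{|\xi|\le1/\varepsilon,\ |\eta|=1\}$. By homogeneity, $|\eta|^p\le\varepsilon^p|\xi|^p+R(\xi,\eta)/m_\varepsilon$ for all $\xi,\eta$. Thus, for every open $\omega\Subset\Om$,
$$\int_\omega u^p|\nabla\psi_n|_A^p\dx\le\varepsilon^p\int_\omega|\nabla u|_A^p\dx+\frac{Q(u\psi_n)}{m_\varepsilon}.$$
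Letting $n\to\infty$ and then $\varepsilon\to0$ shows that $\nabla\psi_n\to0$ in $L^p_\loc(\Om)$. By the Rellich--Kondrachov theorem, a subsequence of $(\psi_n)$ converges in $L^p_\loc(\Om)$ and a.e.\ to a function with zero gradient. As $\Om$ is connected and $F$ has positive measure, the limit is $1$.

Now take $\chi\in C_c^\infty(\Om)$ with $0\le\chi\le1$ and $\chi=1$ on $K$. Testing the capacity with $u\max\{\psi_n,\chi\}$ and using Lemma~\ref{picone}, we get
$$\cp(K)\le Q(u\psi_n)+\int_{\{\psi_n<\chi\}}R_A(\chi\nabla u,u\nabla\chi)\dx.$$
The integrand is integrable over $\Om$ and vanishes where $\chi=1$. Along the subsequence, almost every point of $\{\chi<1\}$ lies in only finitely many of the sets $\{\psi_n<\chi\}$. By dominated convergence, the right side tends to $0$.
\end{proof}

\end{document}
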